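# The Springer correspondence for Lie algebras of type E and their duals in bad characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Springer correspondence for the Lie algebras of type $E_6,E_7,E_8$ and their duals in every characteristic. With Xue's results this completes the correspondence for all simple types. The main tool is a specialization theorem valid for every root system and every prime: passing from characteristic $0$ to characteristic $p$ amounts to taking invariants under a $p$-subgroup of the component group. For most orbits in type $E$ we obtain the whole cohomology of the Springer fibre.

## 1. Introduction

Let $G$ be a simple algebraic group in characteristic $p$, with Lie algebra $\mathfrak g$ and Weyl group $W$, and let $V$ be $\mathfrak g$ or $\mathfrak g^*$. The Springer correspondence is an injection $\gamma_p$ from $\operatorname{Irr}W$ to the set of pairs $(\mathcal O,\chi)$. Here $\mathcal O\subset V$ is a nilpotent orbit and $\chi$ is an irreducible representation of the component group of the stabilizer of a point of $\mathcal O$.

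### Previous results

In characteristic $0$ and in good characteristic the correspondence is classical; see [AL] and [C, §13.3]. For unipotent classes it is known in all characteristics; see [S3] for the exceptional groups. In bad characteristic this does not settle the problem for $V$, because orbits and component groups differ.

In bad characteristic the following was known for $V$.

- Xue [X4] determined $\gamma_p$ for the classical Lie algebras and their duals.
- Spaltenstein [S1] treated $\mathfrak g$ of type $F_4$ with $p=2$, and Xue [X1] treated all remaining cases of types $G_2$ and $F_4$.
- In type $E$ the correspondence was only partly known [X1, §1]. Spaltenstein [S2] and Holt and Spaltenstein [HS] found the orbits and the representations attached to trivial local systems. Lusztig [L2] described that set of representations intrinsically. Liebeck and Seitz [LS] determined the centralizers, and Premet [P] the Hesselink strata.

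### New results

By Clarke and Premet [CP], the nilpotent cone in characteristic $p$ is partitioned into strata $H^\Delta$ indexed by the characteristic-zero orbits $\mathcal O_0^\Delta$. Each stratum has an open orbit $\mathcal O_p^\Delta$, of the same dimension as $\mathcal O_0^\Delta$. Choose points $x_0,x_p$ in these two orbits. Write $A_0^\Delta,A_p^\Delta$ for their component groups and $\mathcal B_{x_0},\mathcal B_{x_p}$ for their Springer fibres. For any nilpotent orbit put
$$d(\mathcal O)=\tfrac12(\dim Z_G(x)-\operatorname{rank}G),\qquad x\in\mathcal O.$$

In type $E$ every stratum is a single orbit, except for the nine *split* strata in Table 1. Each of these contains exactly one further orbit, which we call *small* and denote by $\Delta^\flat$. In [LS] the open orbit is called $(\Delta)_p$ and the small one $\Delta$. We use Carter's notation for $\operatorname{Irr}W$ and write $\varepsilon$ for the sign character of $S_2$.

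**Table 1.**

| $G,\ p$ | split $\Delta$ | $d(\mathcal O_p^\Delta)$ | $d(\Delta^\flat)$ | $\rho$ | $\gamma_0(\rho)$ |
|---|---|---|---|---|---|
| $E_7,\ 2$ | $A_6$ | 6 | 7 | $\phi_{15,7}$ | $(E_7(a_4),\varepsilon)$ |
| $E_7,\ 2$ | $A_3+A_2$ | 14 | 15 | $\phi_{84,15}$ | $(A_3+A_2,\varepsilon)$ |
| $E_8,\ 2$ | $D_7$ | 7 | 8 | $\phi_{50,8}$ | $(E_8(b_4),\varepsilon)$ |
| $E_8,\ 2$ | $D_7(a_1)$ | 9 | 10 | $\phi_{1050,10}$ | $(D_7(a_1),\varepsilon)$ |
| $E_8,\ 2$ | $D_5+A_2$ | 13 | 14 | $\phi_{840,14}$ | $(D_5+A_2,\varepsilon)$ |
| $E_8,\ 2$ | $A_6$ | 15 | 16 | $\phi_{700,16}$ | $(E_7(a_4),\varepsilon)$ |
| $E_8,\ 2$ | $D_4+A_2$ | 21 | 24 | $\phi_{168,24}$ | $(D_4+A_2,\varepsilon)$ |
| $E_8,\ 2$ | $A_3+A_2$ | 31 | 32 | $\phi_{972,32}$ | $(A_3+A_2,\varepsilon)$ |
| $E_8,\ 3$ | $A_7$ | 11 | 12 | $\phi_{175,12}$ | $(E_8(b_6),(2,1))$ |

For $G$ adjoint of type $E$, define a normal subgroup $I_\Delta$ of $A_0^\Delta$ as follows.

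- $I_\Delta=S_2$ if $(\Delta,\varepsilon)$ occurs in the last column for the given $(G,p)$.
- $I_\Delta=\mathrm{Alt}_3\subset S_3$ if $(G,p,\Delta)=(E_8,3,E_8(b_6))$.
- $I_\Delta=1$ otherwise.

**Theorem 1.** *Let $G$ be adjoint of type $E_6$, $E_7$ or $E_8$, let $V=\mathfrak g$, and let $p$ be any prime. There are surjections $\theta:A_p^\Delta\to A_0^\Delta/I_\Delta$ with the following properties.*

*(a) If $\rho$ is listed in Table 1 for $(G,p)$, in the row of $\Delta$, then $\gamma_p(\rho)=(\Delta^\flat,1)$.*

*(b) For every other $\rho$, write $\gamma_0(\rho)=(\mathcal O_0^\Delta,\chi)$. Then $\chi$ is trivial on $I_\Delta$ and $\gamma_p(\rho)=(\mathcal O_p^\Delta,\chi\circ\theta)$.*

*(c) If $H^\Delta$ is not split, then $H^i(\mathcal B_{x_p})\cong H^i(\mathcal B_{x_0})^{I_\Delta}$ as $W\times A_p^\Delta$-modules, for all $i$.*

*The same description holds for the dual of the Lie algebra of the simply connected group.*

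Part (a) is the previously known part, and we rederive it. Parts (b) and (c) are new in bad characteristic. By the tables of [LS], each $\theta$ is an isomorphism (§7). The other isogeny types reduce to these, as in [X1, §1] and [L2, §2.2].

In particular, for $E_6$ with any $p$, for $E_7$ with $p\ge3$, and for $E_8$ with $p\ge5$, all Springer representations in all cohomological degrees are the same as in characteristic $0$. For orbits in split strata we determine only the top degree.

Theorem 1 rests on the following result, which is also new and whose proof is independent of the type.

**Theorem 2.** *Let $G$ be semisimple of any type, either adjoint with $V=\mathfrak g$ or simply connected with $V=\mathfrak g^*$. Let $p$ be any prime. For each $\Delta$ there are subgroups $I\trianglelefteq D\subset A_0^\Delta$, with $I$ a $p$-group, and a surjection $\theta:A_p^\Delta\to D/I$ with the following properties.*

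*(a) If $\gamma_0(\rho)=(\mathcal O_0^\Delta,\chi)$ and $\chi^I\ne0$, then $\chi^I$ is an irreducible $D/I$-module and $\gamma_p(\rho)=(\mathcal O_p^\Delta,\chi^I\circ\theta)$.*

*(b) If $\gamma_0(\rho)=(\mathcal O_0^\Delta,\chi)$ and $\chi^I=0$, then the orbit of $\gamma_p(\rho)$ lies in the boundary of $\mathcal O_p^\Delta$.*

*(c) If $H^\Delta$ is a single orbit, then $H^i(\mathcal B_{x_p})\cong H^i(\mathcal B_{x_0})^I$ as $W\times A_p^\Delta$-modules, for all $i$.*

The proof of (c) adapts the decomposition of Springer fibres by parabolic orbits due to De Concini, Lusztig and Procesi [DLP]. The use of $b$-invariants and induction in §5 follows [AL], [S3] and [X1]. Kountouridis [K] has combined mixed-characteristic nearby cycles with Springer theory for a different purpose.

## 2. Notation and quoted results

Let $k$ be algebraically closed of characteristic $p$, let $R$ be its ring of Witt vectors, and let $K$ be an algebraic closure of $\operatorname{Frac}R$. Coefficients are in $\Lambda=\overline{\mathbb Q}_\ell$ with $\ell\ne p$. Tate twists are omitted.

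Take the split form over $R$ of a pair $(G,V)$ as in Theorem 2, with a maximal torus $T$ in a Borel subgroup $B$. Write $V=V^-\oplus V^0\oplus V^+$ for the sums of the negative, zero and positive weight spaces. Consider the proper maps
$$\pi:G\times^BV^+\to V,\qquad \tilde\pi:G\times^B(V^0\oplus V^+)\to V,$$
and put $\mathcal S=R\pi_*\Lambda$ and $\tilde{\mathcal S}=R\tilde\pi_*\Lambda$. The nilpotent cone $\mathcal N$ is the image of $\pi$, and $\mathcal B_x=\pi^{-1}(x)$.

Let $V^0_{\rm reg}\subset V^0$ be the locus where no root vanishes (for $\mathfrak g$), or no coroot vanishes (for $\mathfrak g^*$). Over the open set $V^{\rm rs}=G\cdot V^0_{\rm reg}$, the map $\tilde\pi$ is the $W$-covering $G/T\times V^0_{\rm reg}\to V^{\rm rs}$. Its deck transformations are defined over $R$.

We quote the following facts. The first three hold over both $K$ and $k$.

**(F1) Springer theory** ([L2, §2.2], [X3, §5], [X1, §§1, 4]). There are finitely many orbits in $\mathcal N$. Up to shift, $\tilde{\mathcal S}$ is the intermediate extension of its restriction to $V^{\rm rs}$. So $W$ acts on $\tilde{\mathcal S}$ and on its restriction $\mathcal S$ to $\mathcal N$. The stalk $\mathcal S_0=H^*(G/B)$ is the coinvariant algebra of $W$. The injection $\gamma(\rho)=(\mathcal O,\chi)$ is defined by
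$$\mathcal S_\rho:=\operatorname{Hom}_W(\rho,\mathcal S)\cong \mathrm{IC}(\overline{\mathcal O},\mathcal L_\chi)[-2d(\mathcal O)].$$
Here $\mathcal L_\chi$ is the local system attached to $\chi$, and IC is normalized to restrict to $\mathcal L_\chi$ in degree $0$.

**(F2) Dimension formula** ([HS]; see [L2, §2.3]). For $V=\mathfrak g$ and $x\in\mathcal O$ we have $\dim\mathcal B_x=d(\mathcal O)$. Equivalently, $\dim(\mathcal O\cap V^+)=\frac12\dim\mathcal O$. Hence every pair $(\mathcal O,1)$ is in the image of $\gamma$.

**(F3) Strata** ([CP, §1.4]). Let $\lambda$ be the dominant cocharacter given by the weighted Dynkin diagram $\Delta$, and let $V=\bigoplus V_i$ be its grading. Let $P=G_0U$ be the associated parabolic subgroup, with $G_0=Z_G(\lambda)$. Put
$$Y=\bigoplus_{i\ge2}V_i,\qquad Y'=\bigoplus_{i\ge3}V_i.$$
There is a dense open $P$-stable subset $Y^{\rm ss}\subset Y$ with $Y^{\rm ss}+Y'=Y^{\rm ss}$ such that
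$$y\in Y^{\rm ss},\quad g^{-1}y\in Y\quad\Longrightarrow\quad g\in P. \tag{1}$$
The sets $H^\Delta=G\cdot Y^{\rm ss}$ partition $\mathcal N$. Over $K$ they are the orbits $\mathcal O_0^\Delta$.

**(F4) Orbits in type $E$** ([HS], [LS, Tables 22.1.1–22.1.3], [P, §2.5]). The strata that are not single orbits are those in the first two columns of Table 1. Each has two orbits, whose values of $d$ are given in the next two columns.

By (1), the $G$-orbits in $H^\Delta$ correspond to the $P$-orbits in $Y^{\rm ss}$. So $P$ has open orbits $\Omega_K\subset Y_K$ and $\Omega_k\subset Y_k$. These are the geometric fibres of an open subscheme $\Omega\subset Y$, namely the locus where the stabilizer in $P$ has dimension $\dim P-\dim Y$. We have $\mathcal O_p^\Delta=G\cdot\Omega_k$, and we take $x_0\in\Omega_K$ and $x_p\in\Omega_k$. Their stabilizers lie in $P$.

The map
$$\mu_\Delta:G\times^PY\to V$$
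is proper over $R$. On each geometric fibre its image is the closure of $G\cdot\Omega$, and by (1) it is bijective over $G\cdot\Omega$. In particular $\dim\mathcal O_0^\Delta=\dim\mathcal O_p^\Delta$.

**Nearby cycles** ([SGA7, Exp. XIII]). For an $R$-scheme $X$ of finite type, $\Psi$ denotes the nearby cycles functor from complexes on $X_K$ to complexes on $X_k$. All complexes we use on $X_K$ descend to a finite extension of $\operatorname{Frac}R$.

The functor $\Psi$ commutes with proper direct images and smooth inverse images. The support of $\Psi\mathcal F$ lies in the closure of the support of $\mathcal F$. For a complex $\mathcal F$ on $X$ there is a natural map
$$\mathrm{sp}:\mathcal F_k\to\Psi(\mathcal F_K).$$
We call $\mathcal F$ *locally acyclic* if sp is an isomorphism. Locally acyclic complexes are closed under shifts and cones. They include $Rf_*\Lambda$ whenever $f$ is proper with source smooth over $R$.

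## 3. Proof of Theorem 2(a) and (b)

**Lemma 3.** *The map $\mathrm{sp}:\mathcal S_k\to\Psi(\mathcal S_K)$ is a $W$-equivariant isomorphism. Hence $\Psi(\mathcal S_{\rho,K})\cong\mathcal S_{\rho,k}$.*

*Proof.* Both $\mathcal S$ and $\tilde{\mathcal S}$ are locally acyclic. So the action of $W$ on $\tilde{\mathcal S}_K$ induces an action on $\tilde{\mathcal S}_k$. It agrees with the Springer action on $V_k^{\rm rs}$, because the deck transformations are defined over $R$. It therefore agrees everywhere, since $\tilde{\mathcal S}_k$ is an intermediate extension.

The restriction map $\tilde{\mathcal S}\to\mathcal S$ is defined over $R$. On each geometric fibre it is the adjunction map $\tilde{\mathcal S}\to i_*i^*\tilde{\mathcal S}$ for $i:\mathcal N\hookrightarrow V$. By adjunction, each endomorphism of $\tilde{\mathcal S}_k$ is compatible with exactly one endomorphism of $\mathcal S_k$. So the two actions on $\mathcal S_k$ agree as well. ∎

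Fix $\Delta$ and drop it from the notation. The covering $P_K/Z_P(x_0)^\circ\to\Omega_K$ gives a Galois extension of the function field $K(Y)$ with group $A_0$. Give $K(Y)$ the Gauss valuation defined by the $R$-lattice $Y$. Its value group is $\mathbb Q$ and its residue field is $k(Y)$. Extend it to a separable closure, and let
$$I\trianglelefteq D\subset A_0$$
be the images of the inertia and decomposition groups.

Since the value group is divisible, there is no tame ramification. The absolute inertia group is therefore a pro-$p$ group, and $I$ is a $p$-group.

**Lemma 4.** *There is a surjection $\theta:A_p\to D/I$ such that, on $\Omega_k$,*
$$\Psi(\mathcal L_M)\cong\mathcal L_{M^I\circ\theta},$$
*functorially in the finite-dimensional $A_0$-module $M$.*

*Proof.* The action and projection maps $P\times\Omega\to\Omega$ are smooth. So the cohomology sheaves of $\Psi(\mathcal L_M)$ are $P_k$-equivariant. As $\Omega_k$ is one orbit, they are local systems whose monodromy factors through the surjection $\operatorname{Gal}(k(Y))\to A_p$. It suffices to compute their geometric generic stalks.

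Let $\bar R$ be the integral closure of $R$ in $K$. The local ring of $\Omega_{\bar R}$ at the generic point of $\Omega_k$ is the Gauss valuation ring. Inverting $p$ in its strict henselization gives a field whose absolute Galois group is the absolute inertia group. The stalk of $\Psi(\mathcal L_M)$ is thus the cohomology of this pro-$p$ group with coefficients in $M$. Since $\ell\ne p$, it is $M^I$ in degree $0$. The group $\operatorname{Gal}(k(Y))$ acts on it through its natural surjection onto $D/I$.

For $M=\Lambda[A_0]$ the group $D/I$ acts faithfully on $M^I$. So $\operatorname{Gal}(k(Y))\to D/I$ factors through $A_p$, which defines $\theta$. ∎

Now let $\gamma_0(\rho)=(\mathcal O_0,\chi)$, and put $\mathcal F=\mathcal S_{\rho,K}$ and $d=d(\mathcal O_0)$. The image of $\mu$ is closed in $V$. By Lemma 3, $\mathcal S_{\rho,k}=\Psi\mathcal F$ is therefore supported on $\overline{\mathcal O}_p$.

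The cone of $\mathcal F\to R\mu_*\mu^*\mathcal F$ is supported on the boundary of $\mathcal O_0$. This boundary is a union of images of maps $\mu_{\Delta'}$ with $\dim\mathcal O_0^{\Delta'}<\dim\mathcal O_0$. The nearby cycles of the cone are supported on the closures of the corresponding orbits $\mathcal O_p^{\Delta'}$. These have smaller dimension than $\mathcal O_p$, so they do not meet it. Hence
$$\mathcal S_{\rho,k}|_{\mathcal O_p}\cong \big(R\mu_*\Psi(\mu^*\mathcal F)\big)|_{\mathcal O_p}.$$

Let $U^-$ be the unipotent radical of the parabolic opposite to $P$. On the open subscheme $U^-\times\Omega$ of $G\times^PY$, equivariance identifies $\mu^*\mathcal F$ with the pullback of $\mathcal L_\chi[-2d]$ from $\Omega_K$. By (1), $\mu^{-1}(\Omega_k)=\{1\}\times\Omega_k$ as a set. Smooth and proper base change and Lemma 4 now give
$$\mathcal S_{\rho,k}|_{\Omega_k}\cong\mathcal L_{\chi^I\circ\theta}[-2d].$$
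Since $\mathcal S_{\rho,k}$ is a shifted simple perverse sheaf supported on $\overline{\mathcal O}_p$, both (a) and (b) follow. ∎

## 4. Proof of Theorem 2(c)

We use the following standard observation twice.

**(T)** Let $f:X\to X'$ be a separated morphism of finite type between schemes that are smooth of pure relative dimension over $R$, or over a field. Put $m=\dim X-\dim X'$. Suppose every geometric fibre of $f$ has dimension $m$ and the compactly supported cohomology of $\mathbb A^m$. Then $Rf_!\Lambda\cong\Lambda[-2m]$.

Indeed, $f$ is flat by the fibre dimension criterion. So it has a trace map $R^{2m}f_!\Lambda\to\Lambda$ compatible with base change [SGA4, Exp. XVIII, 2.9]. On each stalk this is a nonzero map of one-dimensional spaces, and the other $R^if_!\Lambda$ vanish.

Assume from now on that $H^\Delta$ is a single orbit over $k$.

**Lemma 5.** *For every geometric point $y$ of $\Omega$, we have $U\cdot y=y+Y'$, and the stabilizer $Z_U(y)$ is connected.*

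*Proof.* In both characteristics $\Omega=Y^{\rm ss}$, so $\Omega$ meets $V_2$. The assertions are invariant under $P$ and under extension of the algebraically closed ground field. We may therefore assume $y\in V_2$.

Suppose $ugy\in y+Y'$ with $u\in U$ and $g\in G_0$. Comparing components of degree $2$ gives $gy=y$. Hence $U\cdot y=(P\cdot y)\cap(y+Y')$. This is all of $y+Y'$, because $P\cdot y=Y^{\rm ss}$ is stable under adding $Y'$.

Since $\lambda(t)y=t^2y$, the group $Z_U(y)$ is normalized by $\lambda$. Conjugation by $\lambda(t)$ contracts it to the identity as $t\to0$, so it is connected. ∎

**Lemma 6.** *The complex $\mathcal S|_\Omega$ is locally acyclic.*

*Proof.* For $w\in W$ put
$$P_w=P\cap wBw^{-1},\qquad U_w=U\cap wBw^{-1},\qquad N_w=Y\cap wV^+.$$
Stratify $G/B$ over $R$ by the $P$-orbits $PwB/B\cong P/P_w$. The corresponding stratum of $\pi^{-1}(Y)$ is $E_w=P\times^{P_w}N_w$. So $\mathcal S|_Y$ is an iterated extension of the complexes $R\pi_{w!}\Lambda$, where $\pi_w:E_w\to Y$ is the natural map. It suffices to treat each of these over $\Omega$.

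The group $U$ acts trivially on $Y/Y'$, so we can factor $\pi_w$ as
$$E_w\xrightarrow{\ a\ }E'_w=P\times^{P_wU}(N_w+Y')\xrightarrow{\ q\ }Y.$$
Both $E_w$ and $E'_w$ are smooth over $R$. The map $q$ is proper, because $P_wU$ is a Borel subgroup of $P$. Moreover,
$$m:=\dim E_w-\dim E'_w=\dim U-\dim U_w-\dim Y'+\dim(N_w\cap Y'),$$
where the dimensions on the right are taken in a geometric fibre.

We check that $a$ satisfies (T) over $q^{-1}(\Omega)$. By equivariance it is enough to consider a geometric point $[1,y]$ with $y\in(N_w+Y')\cap\Omega$. The fibre of $a$ over it is
$$C=\{uU_w\in U/U_w:\ u^{-1}y\in N_w\}.$$

Consider the map $f:U\to y+Y'$, $u\mapsto u^{-1}y$. By Lemma 5 it is surjective, and its reduced fibres are cosets of a connected unipotent group. They are thus affine spaces of dimension $e=\dim U-\dim Y'$. By (T), $Rf_!\Lambda\cong\Lambda[-2e]$.

The set $(y+Y')\cap N_w$ is a nonempty affine subspace of dimension $\dim(N_w\cap Y')$. By base change, its preimage $\tilde C$ under $f$ has the dimension and compactly supported cohomology of an affine space of dimension
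$$e+\dim(N_w\cap Y')=m+\dim U_w.$$
The projection $U\to U/U_w$ has a section, given by a product of root subgroups. So $\tilde C\cong C\times U_w$. By the Künneth formula, $C$ has the dimension and compactly supported cohomology of $\mathbb A^m$.

Thus (T) applies to $a$, and over $\Omega$ we obtain $R\pi_{w!}\Lambda\cong Rq_*\Lambda[-2m]$. This complex is locally acyclic. ∎

The map sp for $\mathcal S|_\Omega$ is the composite
$$\mathcal S_k|_{\Omega_k}\longrightarrow\Psi(\mathcal S_K)|_{\Omega_k}\longrightarrow\Psi(\mathcal S_K|_{\Omega_K}).$$
The first arrow is $W$-equivariant by Lemma 3, and the second by naturality. The composite is an isomorphism by Lemma 6.

The cohomology sheaves of $\mathcal S_K|_{\Omega_K}$ are the local systems attached to the $A_0$-modules $H^i(\mathcal B_{x_0})$. By Lemma 4, their nearby cycles are concentrated in degree $0$ and are attached to $H^i(\mathcal B_{x_0})^I$. Taking stalks at $x_p$ proves (c). ∎

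## 5. Representations that stay and representations that fall

For $\rho\in\operatorname{Irr}W$, let $d_0(\rho)$ and $d_p(\rho)$ be the values of $d$ on the orbits of $\gamma_0(\rho)$ and $\gamma_p(\rho)$. Theorem 2 gives $d_p(\rho)\ge d_0(\rho)$. We say that $\rho$ *stays* if equality holds, which is case (a) of Theorem 2. Otherwise we say that $\rho$ *falls*.

Let $b(\rho)$ be the lowest degree in which $\rho$ occurs in the coinvariant algebra. The following lemma is well known; compare [S3].

**Lemma 7.** *In any characteristic, if $\gamma(\rho)=(\mathcal O,\chi)$, then $d(\mathcal O)\le b(\rho)$. Equality holds exactly when $\chi=1$.*

*Proof.* The source of $\pi$ is a vector bundle over $G/B$, so
$$H^i(V,\mathcal S_\rho)=\operatorname{Hom}_W(\rho,H^i(G/B)).$$
By (F1), the left side vanishes for $i<2d(\mathcal O)$ and equals $H^0(\mathcal O,\mathcal L_\chi)$ for $i=2d(\mathcal O)$. ∎

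**Lemma 8.** *Suppose $\rho$ falls, and let $\mathcal O$ be the orbit of $\gamma_p(\rho)$. Then $\mathcal O$ lies in a stratum with more than one orbit, and*
$$d_0(\rho)<d(\mathcal O)\le b(\rho).$$
*If $d(\mathcal O)=b(\rho)$, then $\mathcal O$ is not open in its stratum.*

*Proof.* The inequalities follow from the definition and Lemma 7.

Suppose $\mathcal O$ is a whole stratum $H^\Delta$. Then $\rho$ occurs in $H^{2d(\mathcal O)}(\mathcal B_{x_p})$. By Theorem 2(c) it occurs in $H^{2d(\mathcal O)}(\mathcal B_{x_0})$, the top cohomology of $\mathcal B_{x_0}$. So $\gamma_0(\rho)$ lies on $\mathcal O_0^\Delta$ and $\rho$ stays, a contradiction.

If $d(\mathcal O)=b(\rho)$, then $\gamma_p(\rho)=(\mathcal O,1)$. By Theorem 2(a), every pair $(\mathcal O_p^\Delta,1)$ is the image of a representation that stays. The last assertion follows because $\gamma_p$ is injective. ∎

Now let $G$ be adjoint and $V=\mathfrak g$. Let $Q=LU_Q$ be a standard parabolic subgroup, and put $\mathfrak u=\operatorname{Lie}U_Q$. The centre of $L$ is a torus, and the Springer theory of $\operatorname{Lie}L$ is pulled back from that of the adjoint group of $L$.

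**Lemma 9.** *For $\sigma\in\operatorname{Irr}W_L$ and $c\in\{0,p\}$,*
$$d_c(\sigma)=\min\{d_c(\rho):\ \rho\text{ occurs in }\operatorname{Ind}_{W_L}^W\sigma\}.$$

*Proof.* Let $\mathcal O'$ be the orbit attached to $\sigma$. Put $Z=G\times^Q(\overline{\mathcal O'}+\mathfrak u)$, with its proper map $\nu:Z\to\mathfrak g$. Let $\mathcal F$ be the equivariant complex on $Z$ obtained by pulling back $\mathcal S^L_\sigma$. Transitivity of induction gives
$$R\nu_*\mathcal F\cong\operatorname{Hom}_{W_L}(\sigma,\mathcal S)=\bigoplus_\rho\operatorname{Hom}_{W_L}(\sigma,\rho)\otimes\mathcal S_\rho. \tag{2}$$
See [BM] and [L1, §8]. The argument applies in any characteristic: the two $W_L$-actions on $\tilde{\mathcal S}$ agree on $V^{\rm rs}$, hence everywhere.

The variety $Z$ is irreducible of dimension $\dim\mathcal N-2d_c(\sigma)$, and $\nu(Z)$ is the closure of an orbit $\mathcal O$. So every $\rho$ occurring in (2) has $d_c(\rho)\ge d_c(\sigma)$.

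For equality we argue as in [LSp]. The set $\mathcal O\cap(\mathcal O'+\mathfrak u)$ is open, dense and $L$-stable in $\mathcal O'+\mathfrak u$. It therefore meets each $y+\mathfrak u$, for $y\in\mathcal O'$, in a dense open set. By (F2),
$$\tfrac12\dim\mathcal O=\dim(\mathcal O\cap V^+)\ge\tfrac12\dim\mathcal O'+\dim\mathfrak u=\tfrac12\dim Z.$$
So $\dim\mathcal O=\dim Z$. The fibres of $\nu$ over $\mathcal O$ are then finite and lie in $G\times^Q(\mathcal O'+\mathfrak u)$. Hence $R\nu_*\mathcal F$ is nonzero on $\mathcal O$. Some $\rho$ in (2) is therefore attached to $\mathcal O$, and it has $d_c(\rho)=d_c(\sigma)$. ∎

**Corollary 10.**

*(i) If every representation of $W$ stays, then every representation of $W_L$ stays.*

*(ii) Suppose $\sigma\in\operatorname{Irr}W_L$ stays and has a nontrivial local system in characteristic $0$. Then some $\rho\in\operatorname{Irr}W$ with $d_0(\rho)=d_0(\sigma)$ has the same two properties.*

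*Proof.* Part (i) is immediate from Lemma 9.

For (ii), choose $\rho$ in $\operatorname{Ind}\sigma$ with $d_p(\rho)=d_p(\sigma)$. Then
$$d_p(\rho)=d_0(\sigma)\le d_0(\rho)\le d_p(\rho),$$
so $\rho$ stays and $d_0(\rho)=d_0(\sigma)$. Since $\rho|_{W_L}$ contains $\sigma$, we have $b(\rho)\ge b(\sigma)>d_0(\sigma)=d_0(\rho)$. Now apply Lemma 7. ∎

## 6. Proof of Theorem 1

Let $G$ be adjoint of type $E$. We use the following information from the characteristic-zero tables ([AL], [C, §13.3]).

Each $A_0^\Delta$ is $1$, $S_2$, $S_3$ or $S_5$. All of its irreducible representations occur in $\gamma_0$, except the sign character of $S_5$. The group $S_5$ occurs only for $E_8(a_7)$, where $d=16$.

The next two lists give every orbit with $A_0=S_2$, followed by the pair $(d_0(\rho),b(\rho))$ for the representation $\rho$ attached to $\varepsilon$.

**Type $E_7$, $A_0=S_2$** (11 orbits):

$E_7(a_3)$: (3,6); $E_6(a_1)$: (4,5); $E_7(a_4)$: (5,7); $E_6(a_3)$: (8,10); $D_5(a_1)$: (10,11); $A_4+A_1$: (11,12); $A_4$: (13,14); $A_3+A_2$: (14,15); $D_4(a_1)+A_1$: (15,17); $A_2+A_1$: (25,26); $A_2$: (30,33).

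**Type $E_8$, $A_0=S_2$** (25 orbits):

$E_8(a_3)$: (3,8); $E_8(a_4)$: (4,7); $E_8(b_4)$: (5,8); $E_8(a_5)$: (6,8); $D_7(a_1)$: (9,10); $E_7(a_3)$: (10,13); $E_6(a_1)+A_1$: (11,12); $D_7(a_2)$: (12,13); $D_5+A_2$: (13,14); $E_6(a_1)$: (13,16); $E_7(a_4)$: (14,16); $D_6(a_1)$: (15,17); $D_6(a_2)$: (18,20); $E_6(a_3)+A_1$: (18,20); $E_6(a_3)$: (21,23); $D_4+A_2$: (21,24); $A_4+2A_1$: (24,25); $D_5(a_1)$: (25,28); $A_4+A_1$: (26,27); $D_4(a_1)+A_2$: (28,31); $A_4$: (30,33); $A_3+A_2$: (31,32); $2A_2$: (42,44); $A_2+A_1$: (52,55); $A_2$: (63,68).

**Type $E_8$, $A_0=S_3$** (6 orbits), with $(d_0,b)$ for the representation attached to the two-dimensional character:

$E_8(b_5)$: (7,9); $E_8(a_6)$: (8,10); $E_8(b_6)$: (10,12); $E_7(a_5)$: (17,19); $D_4(a_1)+A_1$: (32,34); $D_4(a_1)$: (37,39).

### Step 1. The groups $D$ and $I$

Let $\chi\ne1$ be a representation of $A_0$ that occurs in $\gamma_0$. We claim that $\chi^D=0$. Otherwise the irreducible $D/I$-module $\chi^I$ would be trivial. The representations attached to $\chi$ and to $1$ would then have the same image under the injection $\gamma_p$.

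By Frobenius reciprocity, the permutation module $\Lambda[A_0/D]$ has no nontrivial constituent, except possibly the sign character of $S_5$. So $D=A_0$ when $A_0\ne S_5$.

When $A_0=S_5$, we get $D\supset\mathrm{Alt}_5$. Its normal $p$-subgroup $I$ is then trivial. By Theorem 2(a), the character $(3,1,1)$ is irreducible on $D$. It is reducible on $\mathrm{Alt}_5$, so again $D=A_0$.

Thus $I$ is always a normal $p$-subgroup of $A_0$. A representation can therefore fall in only two situations:

- $p=2$, $I=A_0=S_2$ and $\chi=\varepsilon$;
- $p=3$, $A_0=S_3$, $I=\mathrm{Alt}_3$ and $\chi$ is two-dimensional.

Conversely, whenever $I\ne1$ the indicated representation falls. It therefore suffices to prove that the representations that fall are exactly those in Table 1, with the stated images. This gives $I=I_\Delta$, and Theorem 2 then gives (b) and (c).

### Step 2. Two tests

Let $\mathcal D$ be the set of values of $d$ on the orbits in split strata. Let $\mathcal D^\flat\subset\mathcal D$ be the set of its values on the small orbits. By Lemma 8, a representation that falls satisfies
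$$b(\rho)\in\mathcal D^\flat,\qquad\text{or}\qquad d_0(\rho)<e<b(\rho)\ \text{ for some }e\in\mathcal D. \tag{3}$$

In the other direction, by (F2) each pair $(\Delta^\flat,1)$ is the image of some $\rho$. This $\rho$ does not stay, since $\Delta^\flat$ is not open in its stratum. With Lemma 7 we obtain:
$$\text{each }(\Delta^\flat,1)\text{ equals }\gamma_p(\rho)\text{ for some }\rho\text{ that falls and has }b(\rho)=d(\Delta^\flat). \tag{4}$$

If there is no split stratum, then (3) shows that nothing falls. By (F4), this settles $E_6$ for all $p$, $E_7$ for $p\ne2$, and $E_8$ for $p\ge5$.

### Step 3. Type $E_8$, $p=3$

Here $\mathcal D=\{11,12\}$ and $\mathcal D^\flat=\{12\}$. In the $S_3$ list only the pair (10,12) satisfies (3). It belongs to $\phi_{175,12}$, on $E_8(b_6)$. By (4), this representation falls to $(A_7^\flat,1)$.

### Step 4. Type $E_7$, $p=2$

Here $\mathcal D=\{6,7,14,15\}$ and $\mathcal D^\flat=\{7,15\}$. Only the pairs (5,7) and (14,15) satisfy (3). They belong to $\phi_{15,7}$ and $\phi_{84,15}$. By (4), these fall to $(A_6^\flat,1)$ and $((A_3+A_2)^\flat,1)$ respectively.

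### Step 5. Type $E_8$, $p=2$

Here
$$\mathcal D^\flat=\{8,10,14,16,24,32\},\qquad \mathcal D=\mathcal D^\flat\cup\{7,9,13,15,21,31\}.$$
Exactly eleven pairs in the $S_2$ list satisfy (3). Six of them belong to the representations in Table 1:
$$(5,8),\ (9,10),\ (13,14),\ (14,16),\ (21,24),\ (31,32). \tag{5}$$
The other five are
$$(3,8),\ (6,8),\ (13,16),\ (15,17),\ (30,33). \tag{6}$$
Only (13,14) has $b=14$, so that representation falls, by (4).

We show that the five representations in (6) stay. To do so, we produce representations of $W(E_8)$ that stay, have nontrivial local systems, and have $d_0=3,6,13,15,30$.

*The values $3,13,15,30$.* By Step 4, the representations of $W(E_7)$ attached to $\varepsilon$ on $E_7(a_3)$, $A_4$, $D_4(a_1)+A_1$ and $A_2$ stay. They have $d_0=3,13,15,30$ respectively. Apply Corollary 10(ii) to the Levi subgroup of type $E_7$.

*The value $6$.* Every representation of $W(E_6)$ stays, by Step 2. By Corollary 10(i), so does every representation of $W(D_5)$. Let $\sigma$ be the representation of $W(D_5)$ attached in characteristic $0$ to the nontrivial local system on the orbit with Jordan type $(5,3,1,1)$; see [C, §13.3]. It has $d_0(\sigma)=3$. The sign representation of $W(A_2)$ is attached to the zero orbit and has $d_0=d_p=3$. So $\sigma\boxtimes\mathrm{sgn}$ stays, has a nontrivial local system, and has $d_0=6$. Apply Corollary 10(ii) to the Levi subgroup of type $D_5+A_2$.

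By the lists above, for each value $d_0\in\{3,6,15,30\}$ there is exactly one representation of $W(E_8)$ with a nontrivial local system. It is the one in (6), so it stays. For $d_0=13$ there are two, with pairs (13,14) and (13,16). The first falls, so the second stays.

Only the six representations in (5) can therefore fall. Their $b$-invariants are the six distinct elements of $\mathcal D^\flat$. By (4) they all fall, with the images given in Table 1.

### Step 6. The dual

Let $G_{\rm sc}$ be the simply connected cover of $G$. All roots have the same length, so we may normalize the invariant form on a Chevalley basis by $(e_\alpha,e_{-\alpha})=1$. On the Cartan subalgebras it pairs the coroot lattice perfectly with the coweight lattice. It thus gives an equivariant isomorphism over $\mathbb Z$,
$$(\operatorname{Lie}G_{\rm sc})^*\cong\operatorname{Lie}G.$$
This isomorphism respects $V^0$, $V^+$ and the regular loci. So it identifies the Springer sheaves together with their $W$-actions. This completes the proof of Theorem 1. ∎

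## 7. Complements

The proof of Theorem 1 used no information about component groups in characteristic $p$. These groups are listed in [LS, Tables 22.1.1–22.1.3]. For adjoint $G$ the tables show that $|A_p^\Delta|=|A_0^\Delta/I_\Delta|$ for every $\Delta$, and that the small orbits have connected stabilizers.

Each $\theta$ is therefore an isomorphism. Since $S_2$, $S_3$ and $S_5$ have no outer automorphisms, Theorem 1(b) labels the local systems unambiguously. We also obtain the following.

**Corollary 11.** *In every characteristic, the Springer correspondence is a bijection for the Lie algebras of the adjoint groups of types $E_6$ and $E_7$. In type $E_8$ it misses exactly one pair, namely $E_8(a_7)$ with the sign character of $S_5$.*

*Proof.* A pair on a small orbit has trivial local system, so it occurs by Theorem 1(a). A pair on $\mathcal O_p^\Delta$ has the form $(\mathcal O_p^\Delta,\chi\circ\theta)$ with $\chi\in\operatorname{Irr}(A_0^\Delta/I_\Delta)$. By Theorem 1(b), it occurs exactly when $(\mathcal O_0^\Delta,\chi)$ occurs in characteristic $0$. ∎

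**Remark.** Theorem 2 also accounts for the differences between $\mathfrak g$ and $\mathfrak g^*$ in the tables of [X1]. For example, take $G_2(a_1)$ with $p=3$. Those tables show that $I=\mathrm{Alt}_3$ for $\mathfrak g$, while $I=1$ for $\mathfrak g^*$.

The same Lie algebra shows that the hypothesis in Theorem 2(c) cannot be omitted. In characteristic $0$, the cohomology of the Springer fibre for $\tilde A_1$ is the permutation representation $\operatorname{Ind}_{W(\tilde A_1)}^W1$. It contains the character denoted $\chi_{1,3}$ in [X1]. For $\mathfrak g$ in characteristic $3$, that character is attached to an orbit of smaller dimension than $\mathcal O_3^{\tilde A_1}$. So it does not occur in the cohomology of the Springer fibres over $\mathcal O_3^{\tilde A_1}$.
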